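\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[margin=1.15in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{expl}[Theorem]{Example}
\setlist[enumerate]{label=\arabic*)}

\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathbb E}
\newcommand{\pa}{\mathfrak{pa}}
\newcommand{\ch}{\mathfrak{ch}}
\newcommand{\de}{\mathfrak{de}}
\newcommand{\nde}{\mathfrak{nde}}
\newcommand{\cpa}{\overline{\mathfrak{pa}}}
\newcommand{\cde}{\overline{\mathfrak{de}}}
\newcommand{\cnb}{\overline{\mathfrak{nb}}}
\newcommand{\B}{\operatorname{B}}
\newcommand{\D}{\operatorname{D}}

\title{A Short Proof of the Neutrality Characterization\\ of Graph Dirichlet-type Laws}
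\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Danielewska, Ko{\l}odziejek, Weso{\l}owski and Zeng attached a Dirichlet and an inverted Dirichlet distribution to every decomposable graph, and characterized both by a graphical form of neutrality. We give a short proof of their theorem. The coordinate that a moral DAG assigns to a vertex depends only on the parents of that vertex. This reduces the problem to a single edge, where a sequence of moment ratios turns out to be an arithmetic progression.

One argument covers both distributions. It quotes no characterization theorem, not even for the complete graph. The uniqueness of strong directed hyper Markov priors in the two associated count models follows.
\end{abstract}

\section{Introduction}

Bayesian inference in a graphical model becomes local when the prior splits into independent pieces attached to the vertices \cite{DL}. It is then natural to ask which priors split in this way for every admissible orientation of the graph. For the graph negative multinomial and graph multinomial models (see also \cite{DK}), Danielewska, Ko{\l}odziejek, Weso{\l}owski and Zeng showed that only the graph Dirichlet and graph inverted Dirichlet laws do \cite[Theorem 7.1]{DKWZ}.

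Their proof has two layers. For complete graphs it quotes a theorem of James and Mosimann \cite{JM}. For other graphs it runs an induction on the number of vertices, adapted from an argument for trees \cite{PW}. A simplicial vertex is deleted, its neighbors are rescaled, and the hypothesis is transferred to the smaller graph. This is repeated at a second simplicial vertex, a theorem on marginals identifies the law of the deleted coordinate, and the resulting densities are compared. We know of no other proof for general decomposable graphs. Gyotoku, Sasada and Weso{\l}owski \cite{GSW} recently obtained a variant for edge-weighted trees rooted at their leaves, which also starts from a quoted bivariate characterization. We do not treat that variant.

The proof given here replaces both layers. Its features are the following.
\begin{enumerate}
\item The graph and the random vector stay fixed. The coordinates of all moral DAGs are drawn from one family $u_{i|S}$, indexed by a vertex $i$ and its parent set $S$. Adding a parent is described by the single identity \eqref{swap}.
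\item The only probabilistic input is a lemma on two variables, which we prove by computing one moment ratio in two ways.
\item After the substitution $x=-y$, the same lines prove the result for the inverted law.
\end{enumerate}
Apart from calculus and the fact that moments determine a law on $[0,1]$, we use only Dirac's lemma on simplicial vertices. Everything needed from \cite{DKWZ} is proved again.

Section \ref{defs} sets up the coordinates and the two laws. Section \ref{char} states the characterization, discusses its sources, and derives the consequence for priors. The proofs occupy Section \ref{proofs}.

\section{Definitions and notations}\label{defs}

\subsection{Graph theoretic notions}\label{graphs}

Throughout, $G=(V,E)$ is a finite simple graph which is decomposable, that is, has no induced cycle of length at least four. A clique is a possibly empty set of pairwise adjacent vertices. The set $\cnb(i)$ consists of $i$ and its neighbors. We drop braces around singletons and write $|\alpha_S|=\sum_{i\in S}\alpha_i$.

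A DAG $\G$ with skeleton $G$ is an acyclic orientation of $G$. We write $\pa(i)$, $\ch(i)$ and $\de(i)$ for the parents, children and descendants of $i$, and put $\cpa(i)=\pa(i)\cup i$, $\cde(i)=\de(i)\cup i$ and $\nde(i)=V\setminus\cde(i)$. A topological order lists parents before their children. The DAG is \emph{moral} if every $\pa(i)$ is a clique. All DAGs below have skeleton $G$.

A vertex is simplicial if its neighbors form a clique. Dirac's lemma \cite{Dirac} (see also \cite{BP}) says that a decomposable graph which is not complete has two non-adjacent simplicial vertices. It has the following standard consequence.

\begin{Lemma}\label{order}
If $S\cup\{i,j\}$ is a clique and $i,j\notin S$ are distinct, then there is a moral DAG with $\pa(i)=S$ and $\pa(j)=S\cup i$.
\end{Lemma}

\subsection{Graph polynomials}\label{polys}

For $A\subset V$ let
\[
\Delta_A(x)=\sum_{I}\ \prod_{i\in I}(-x_i),\qquad \delta_A(y)=\Delta_A(-y),
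\]
where $I$ runs over the subsets of $A$ that contain no edge, the empty set included. Directly from this definition,
\begin{align}
\Delta_A&=\Delta_{A\setminus i}-x_i\,\Delta_{A\setminus\cnb(i)}&&\text{if } i\in A,\label{del}\\
\Delta_{A\cup A'}&=\Delta_A\,\Delta_{A'}&&\text{if $A,A'$ are disjoint and no edge joins them.}\label{mul}
\end{align}
Let $M_G=\{x\in(0,\infty)^V:\Delta_A(x)>0\text{ for all }A\subset V\}$.

\begin{Definition}[\cite{DKWZ}]
The factorizing coordinates of a moral DAG $\G$ are
\[
u_i^\G(x)=1-\frac{\Delta_{\cde(i)}(x)}{\Delta_{\de(i)}(x)},\quad x\in M_G,
\qquad
w_i^\G(y)=\frac{\delta_{\cde(i)}(y)}{\delta_{\de(i)}(y)}-1,\quad y\in(0,\infty)^V.
\]
\end{Definition}

The first formula also makes sense for negative $x$, and $w^\G(y)=-u^\G(-y)$. We therefore work with $u^\G$ alone, on a domain $M$, in two cases:
\[
\text{(I)}\quad J=(0,1),\ \ M=M_G;\qquad\qquad \text{(II)}\quad J=(-\infty,0),\ \ M=J^V.
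\]
In both cases $M=\{x\in J^V:\Delta_A(x)>0\text{ for all }A\subset V\}$. This set is open and contains all points of $J^V$ close to the origin.

\begin{Definition}
If $S\cup i$ is a clique and $i\notin S$, define on $M$
\begin{equation}\label{local}
u_{i|S}=1-\frac{\Delta_{V\setminus S}}{\Delta_{V\setminus(S\cup i)}}
=\frac{x_i\,\Delta_{V\setminus\cnb(i)}}{\Delta_{V\setminus(S\cup i)}}.
\end{equation}
\end{Definition}

The two expressions agree by \eqref{del}. They show that $u_{i|S}$ is less than $1$ and has the sign of $x_i$, so it lies in $J$. In the last expression only the denominator depends on $S$. Hence, for $S,i,j$ as in Lemma \ref{order},
\begin{equation}\label{swap}
u_{i|S\cup j}=u_{i|S}\,(1-u_{j|S\cup i}).
\end{equation}

The functions \eqref{local} occur in \cite[Theorem 3.7]{DKWZ} as parameters of clique marginals. Our starting point is part 1) of the next lemma, which identifies them with the factorizing coordinates. Parts 2) and 3) are \cite[Lemma 2.9]{DKWZ}.

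\begin{Lemma}\label{coord}
Let $\G$ be a moral DAG and write $u_i=u_i^\G(x)$ for $x\in M$. Then
\begin{enumerate}
\item $u_i^\G=u_{i|\pa(i)}$;
\item $\Delta_V(x)=\prod_{i\in V}(1-u_i)$ and $x_i=u_i\prod_{j\in\ch(i)}(1-u_j)$;
\item $u^\G$ is a diffeomorphism of $M$ onto $J^V$.
\end{enumerate}
\end{Lemma}

\begin{expl}
For the path $1-2-3$, the DAGs $1\to2\to3$ and $1\leftarrow2\to3$ share the coordinate $u_{3|2}=x_3$. Their other coordinates are, respectively,
\[
u_{1|\emptyset}=\frac{x_1(1-x_3)}{1-x_2-x_3},\quad u_{2|1}=\frac{x_2}{1-x_3}
\qquad\text{and}\qquad
u_{1|2}=x_1,\quad u_{2|\emptyset}=\frac{x_2}{(1-x_1)(1-x_3)}.
\]
\end{expl}

\subsection{Graph Dirichlet-type laws}\label{laws}

\begin{Definition}[\cite{DKWZ}]
Let $\alpha\in(0,\infty)^V$.
\begin{enumerate}
\item For $\beta>0$, the $G$-Dirichlet law $\operatorname{Dir}_G(\alpha,\beta)$ has density proportional to $\Delta_V(x)^{\beta-1}\prod_i x_i^{\alpha_i-1}$ on $M_G$.
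\item If $\beta>|\alpha_C|$ for all cliques $C$, the $G$-inverted Dirichlet law $\operatorname{IDir}_G(\alpha,\beta)$ has density proportional to $\delta_V(y)^{-\beta}\prod_i y_i^{\alpha_i-1}$ on $(0,\infty)^V$.
\end{enumerate}
\end{Definition}

To treat the two together, let $\B(a,c)$ and $\D(\alpha,\gamma)$ be the laws with densities proportional to
\[
|t|^{a-1}(1-t)^{c-1}\ \text{ on } J
\qquad\text{and}\qquad
\Delta_V(x)^{\gamma-1}\prod_{i\in V}|x_i|^{\alpha_i-1}\ \text{ on } M,
\]
whenever these functions are integrable. The law $\B(a,c)$ exists for $a,c>0$ in case (I), where it is the usual beta law, and for $a>0$, $a+c<1$ in case (II). It determines its parameters. The following change of variables is the one behind \cite[Theorems 5.5 and 5.6]{DKWZ}.

\begin{Proposition}\label{product}
Let $\G$ be a moral DAG, $\alpha\in(0,\infty)^V$ and $\gamma\in\mathbb R$.
\begin{enumerate}
\item An $M$-valued random vector $X$ has law $\D(\alpha,\gamma)$ if and only if the variables $u_i^\G(X)$, $i\in V$, are independent with laws $\B(\alpha_i,\gamma+|\alpha_{\pa(i)}|)$.
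\item In case (I), the laws $\D(\alpha,\gamma)$ are exactly the laws $\operatorname{Dir}_G(\alpha,\gamma)$. In case (II), they are exactly the laws of $-Y$ with $Y\sim\operatorname{IDir}_G(\alpha,1-\gamma)$.
\end{enumerate}
\end{Proposition}

\section{Characterization through neutrality}\label{char}

For a complete graph, independence of the factorizing coordinates is the classical property of complete neutrality. Darroch and Ratcliff \cite{DR} characterized the Dirichlet law by neutrality assuming a continuous density. Fabius \cite{Fab} and James and Mosimann \cite{JM} gave characterizations without that assumption. Related results for contingency tables are in \cite{GH,MW}. The theorem for decomposable graphs reads as follows.

\begin{Theorem}[{\cite[Theorem 7.1]{DKWZ}}, with its converse]\label{main}
Let $G$ be a connected decomposable graph with at least two vertices.
\begin{enumerate}
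\item A non-constant $M_G$-valued random vector $X$ has a $G$-Dirichlet law if and only if $u^\G(X)$ has independent components for every moral DAG $\G$.
\item A non-constant $(0,\infty)^V$-valued random vector $Y$ has a $G$-inverted Dirichlet law if and only if $w^\G(Y)$ has independent components for every moral DAG $\G$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
An almost surely constant vector satisfies every independence condition, so it has to be excluded. This is implicit in \cite{DKWZ} and explicit in the restatement in \cite{GSW}. We assume nothing else: no density, no moments, and no non-degeneracy of individual coordinates.
\end{Remark}

The proof applies the next lemma along the edges of $G$.

\begin{Lemma}\label{edge}
Let $U_1,U_2,Z_1,Z_2$ be $J$-valued random variables with
\begin{equation}\label{rel}
Z_1=U_1(1-Z_2),\qquad Z_2=U_2(1-Z_1).
\end{equation}
Assume that $U_1$ is independent of $Z_2$ and that $U_2$ is independent of $Z_1$. Then either all four variables are constant, or for some $a,b,c$
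\begin{equation}\label{four}
U_1\sim\B(a,c),\quad U_2\sim\B(b,c),\quad Z_1\sim\B(a,b+c),\quad Z_2\sim\B(b,a+c).
\end{equation}
\end{Lemma}

The statement of Lemma \ref{edge} is the bivariate case of the results of \cite{DR,Fab}. Moments are an established tool for such problems \cite{BW,MW}, and the arithmetic progression in our proof resembles the one in Johnson's sufficientness argument \cite{Zab}. The way we use the lemma also has a precedent. In the theory of Bayesian networks, Lemma \ref{coord} 1) corresponds to parameter modularity \cite{HGC}, and exchanging $i$ and $j$ in Lemma \ref{order} corresponds to reversing a covered edge \cite{Chi}.

\subsection{Hyper Markov properties}\label{hyper}

The two count models of \cite{DKWZ} are laws on $\mathbb N^V$, where $\mathbb N=\{0,1,\dots\}$. For $r>0$ and $x\in M_G$, the law $\operatorname{nm}_G(r,x)$ gives $n$ the mass $c_nx^n\Delta_V(x)^r$, where $x^n=\prod_ix_i^{n_i}$ and $c_n$ is the coefficient of $x^n$ in the Taylor series of $\Delta_V^{-r}$. For an integer $r\ge1$ and $y\in(0,\infty)^V$, the law $\operatorname{mult}_G(r,y)$ gives $n$ the mass $c_ny^n\delta_V(y)^{-r}$, where now $c_n$ is the coefficient of $y^n$ in $\delta_V^r$.

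Let $N$ follow one of these laws. A prior on the parameter makes the law of $N_{\nde(i)}$, and the conditional law of $N_i$ given $N_{\pa(i)}$, into random objects. The prior is \emph{strong directed hyper Markov} over $\G$ if these two objects are independent for every $i$ \cite{DL}. We recover the following consequence of \cite[Section 7]{DKWZ}.

\begin{Corollary}\label{prior}
Let $G$ be as in Theorem \ref{main} and fix $r$. A prior for $\operatorname{nm}_G(r,\cdot)$ which is not a point mass is strong directed hyper Markov over every moral DAG if and only if it is $G$-Dirichlet. The same holds for $\operatorname{mult}_G(r,\cdot)$ with the $G$-inverted Dirichlet laws.
\end{Corollary}

\section{Proofs}\label{proofs}

\subsection{Proofs from Section \ref{defs}}

\begin{proof}[Proof of Lemma \ref{order}]
List $S$ first, then $i$, then $j$. If vertices remain, one of them is simplicial in $G$, by Dirac's lemma or because $G$ is complete. Put it last, delete it, and repeat. In the resulting order the earlier neighbors of each vertex form a clique. Orient every edge from its earlier to its later end.
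\end{proof}

\begin{proof}[Proof of Lemma \ref{coord}]
All neighbors of a vertex $k\in\cde(i)$ lie in $\cde(i)\cup\pa(i)$. Indeed, this holds for $k=i$. It passes from $k$ to a child $\ell$ of $k$, because the children of $\ell$ lie in $\de(i)$, and by morality a parent of $\ell$ is $k$ or a neighbor of $k$.

So if $\cde(i)\subset A\subset V\setminus\pa(i)$, no edge joins $\cde(i)$ to $A\setminus\cde(i)$. By \eqref{mul}, the factor $\Delta_{A\setminus\cde(i)}$ cancels from $\Delta_A/\Delta_{A\setminus i}$, and we get
\begin{equation}\label{key}
\frac{\Delta_A}{\Delta_{A\setminus i}}=1-u_i\qquad\text{whenever }\ \cde(i)\subset A\subset V\setminus\pa(i).
\end{equation}

1) Take $A=V\setminus\pa(i)$ in \eqref{key}.

2) Call $A$ closed if it contains the children of its elements. Removing the elements of a closed set in topological order and using \eqref{key} at each step gives $\Delta_A=\prod_{j\in A}(1-u_j)$. The sets $V$ and $\de(i)$ are closed. So is $\de(i)\setminus\ch(i)$: its elements are not adjacent to $i$, so by morality they share no child with $i$. The choice $A=V$ gives the first formula, and \eqref{del} applied to $\cde(i)$ gives
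\[
u_i=x_i\,\frac{\Delta_{\de(i)\setminus\ch(i)}}{\Delta_{\de(i)}}=\frac{x_i}{\prod_{j\in\ch(i)}(1-u_j)}.
\]

3) By 1) and 2), $u^\G$ maps $M$ into $J^V$ and has a polynomial left inverse, which maps $J^V$ into itself. Hence $u^\G$ is a diffeomorphism onto a non-empty open subset of $J^V$. As $J^V$ is connected, it remains to show that this subset is closed in $J^V$ (an argument familiar from \cite{SS}).

Suppose that $x^{(k)}\in M$ and $u^\G(x^{(k)})\to v\in J^V$. By 2), $x^{(k)}$ converges to some $x\in J^V$ with $\Delta_V(x)=\prod_i(1-v_i)>0$. In case (II), $x\in M$ trivially. In case (I), \eqref{del} gives $\Delta_A\ge\Delta_V$ on $M$, hence at $x$, so again $x\in M$. By continuity, $v=u^\G(x)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{product}]
By Lemma \ref{coord}, the Jacobian matrix of $u\mapsto x$ is triangular in a topological order, with determinant $\prod_i\prod_{j\in\ch(i)}(1-u_j)$. Therefore
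\[
\Delta_V(x)^{\gamma-1}\prod_{i\in V}|x_i|^{\alpha_i-1}\,dx
=\prod_{i\in V}|u_i|^{\alpha_i-1}(1-u_i)^{\gamma+|\alpha_{\pa(i)}|-1}\,du,
\]
which proves 1). In case (I), the right side is integrable exactly when $\gamma>0$, since some vertex has no parents. In case (II), it is integrable exactly when $1-\gamma>|\alpha_{\cpa(i)}|$ for all $i$. Each $\cpa(i)$ is a clique, and each non-empty clique lies in $\cpa(i)$ for its last vertex $i$. This proves 2).
\end{proof}

\subsection{Proofs from Section \ref{char}}

\begin{proof}[Proof of Lemma \ref{edge}]
By \eqref{rel},
\begin{equation}\label{R}
R:=1-Z_1-Z_2=(1-U_1)(1-Z_2)=(1-U_2)(1-Z_1).
\end{equation}

\emph{Case (I).} For $n\ge0$ put
\[
m_n=\E Z_1^n,\qquad d_n=m_n-m_{n+1}>0,\qquad t_n=\frac{m_n}{d_n},\qquad
\rho_n=\frac{\E[Z_2(1-Z_2)^n]}{\E(1-Z_2)^n},
\]
and let $p=\E U_2$, $q=\E[U_2(1-U_2)]$. We claim that
\begin{equation}\label{two}
\rho_n=\frac{\E[Z_2Z_1^n]}{\E Z_1^n}=\frac{p}{t_n},
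\qquad
\rho_{n+1}=\frac{\E[Z_2Z_1^nR]}{\E[Z_1^nR]}=\frac{q}{1-p}\cdot\frac{d_n-d_{n+1}}{d_n}.
\end{equation}
In each chain, the first equality follows by writing $Z_1$ and $R$ in terms of the independent pair $(U_1,Z_2)$, after which the moments of $U_1$ cancel. The second follows by writing $Z_2$ and $R$ in terms of the independent pair $(U_2,Z_1)$.

Equate the two values that \eqref{two} gives for $\rho_{n+1}$, and multiply by $(1-p)t_{n+1}/q$:
\[
\frac{p(1-p)}{q}=t_{n+1}-\frac{m_{n+1}}{d_n}=t_{n+1}-t_n+1.
\]
Thus $t_n=t_0+n\theta$, where $\theta=p(1-p)/q-1=\operatorname{Var}(U_2)/q\ge0$.

If $\theta=0$, then $U_2$ is constant. Moreover $m_{n+1}/m_n=1-1/t_n$ does not depend on $n$, so $m_2=m_1^2$ and $Z_1$ is constant. By \eqref{rel}, so are $Z_2$ and $U_1$.

If $\theta>0$, put $a=(t_0-1)/\theta$, $b=p/\theta$ and $c=(1-p)/\theta$. These numbers are positive and $t_n=\theta(a+b+c+n)$. Hence
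\[
\frac{\E Z_1^{n+1}}{\E Z_1^n}=1-\frac1{t_n}=\frac{a+n}{a+b+c+n},
\qquad
\frac{\E(1-Z_2)^{n+1}}{\E(1-Z_2)^n}=1-\rho_n=\frac{a+c+n}{a+b+c+n}.
\]
The $n$th moment of $\B(a,c)$ is $(a)^{(n)}/(a+c)^{(n)}$, where $(a)^{(n)}=a(a+1)\cdots(a+n-1)$. So $Z_1\sim\B(a,b+c)$ and $Z_2\sim\B(b,a+c)$. Finally, by \eqref{rel} and independence,
\[
\E U_1^n=\frac{\E Z_1^n}{\E(1-Z_2)^n}=\frac{(a)^{(n)}}{(a+c)^{(n)}},
\qquad
\E U_2^n=\frac{\E Z_2^n}{\E(1-Z_1)^n}=\frac{(b)^{(n)}}{(b+c)^{(n)}}.
\]

\emph{Case (II).} The map $\phi(t)=-t/(1-t)$ is a bijection of $(-\infty,0)$ onto $(0,1)$. By \eqref{rel} and \eqref{R},
\[
\phi(Z_1)\bigl(1-\phi(U_2)\bigr)=\frac{-Z_1}{R}=\phi(U_1),
\]
and likewise with the indices exchanged. So case (I) applies to $(\phi(Z_1),\phi(Z_2),\phi(U_1),\phi(U_2))$ in place of $(U_1,U_2,Z_1,Z_2)$. If $\phi(T)$ has the usual beta law with parameters $(a,c)$, then $T$ has density proportional to $|t|^{a-1}(1-t)^{-a-c}$, that is, $T\sim\B(a,1-a-c)$. Unless all four variables are constant, this yields \eqref{four} with $1-a-b-c$ in place of $c$.
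\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part 1) is case (I), and part 2) is case (II) with $X=-Y$. In view of Proposition \ref{product}, we only have to show that the independence assumption forces $X$ to have a law $\D(\alpha,\gamma)$.

Write $U_{i|S}=u_{i|S}(X)$, and let $S,i,j$ be as in Lemma \ref{order}. By that lemma and Lemma \ref{coord} 1), $U_{i|S}$ and $U_{j|S\cup i}$ are two coordinates of one moral DAG, so they are independent. The same holds with $i$ and $j$ exchanged. By \eqref{swap}, Lemma \ref{edge} applies to
\begin{equation}\label{quad}
(U_1,U_2,Z_1,Z_2)=(U_{i|S},\ U_{j|S},\ U_{i|S\cup j},\ U_{j|S\cup i}).
\end{equation}

First take $S=\emptyset$. For each edge $\{i,j\}$, the variables $U_{i|\emptyset}$ and $U_{j|\emptyset}$ are either both constant or have $\B$ laws with the same second parameter. Since $G$ is connected and has an edge, either all $U_{i|\emptyset}$ are constant, or $U_{i|\emptyset}\sim\B(\alpha_i,\gamma)$ for all $i$, with $\alpha_i>0$ and a common $\gamma$. In the first event, \eqref{quad} and induction on $|S|$ make every $U_{i|S}$ constant. Then $X$ is constant by Lemma \ref{coord}, which is excluded.

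Now induction on $|S|$ gives
\begin{equation}\label{law}
U_{i|S}\sim\B(\alpha_i,\gamma+|\alpha_S|)\qquad\text{whenever $S\cup i$ is a clique and } i\notin S.
\end{equation}
Indeed, if \eqref{law} holds for $U_{i|S}$ and $U_{j|S}$, then the parameters in Lemma \ref{edge} for \eqref{quad} must be $(a,b,c)=(\alpha_i,\alpha_j,\gamma+|\alpha_S|)$. Hence $U_{i|S\cup j}\sim\B(\alpha_i,\gamma+|\alpha_S|+\alpha_j)$.

Fix any moral DAG $\G$. The variables $u_i^\G(X)=U_{i|\pa(i)}$ are independent and have the laws \eqref{law}. By Proposition \ref{product}, $X\sim\D(\alpha,\gamma)$.
\end{proof}

\subsection{Proof from Section \ref{hyper}}

\begin{proof}[Proof of Corollary \ref{prior}]
Put $s=r$ in case (I), and $s=-r$, $x=-y$ in case (II). Both models then give $n$ the mass $e_nx^n\Delta_V(x)^s$, where $e_n$ are the Taylor coefficients of $\Delta_V^{-s}$.

We first recover the factorization of \cite[Theorem 3.11]{DKWZ}. Fix a moral DAG $\G$, let $u=u^\G(x)$, and generate $N$ in topological order by the rule
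\begin{equation}\label{cond}
\mathbb P(N_i=k\mid\text{earlier coordinates})=\frac{(s_i)^{(k)}}{k!}\,u_i^k(1-u_i)^{s_i},\qquad s_i=s+|N_{\pa(i)}|.
\end{equation}
In case (I) this is a negative binomial law. In case (II) it is a binomial law with $-s_i$ trials and odds $-u_i$. Here $-s_i\ge0$ by induction: if $\ell$ is the last parent of $i$, then $\pa(i)\subset\cpa(\ell)$, so $-s_i\ge-s_\ell-N_\ell\ge0$. By Lemma \ref{coord} 2), the product of the factors \eqref{cond} is $e'_nx^n\Delta_V(x)^s$, with $e'_n$ free of $x$. These masses sum to one for all $x\in M$, so $e'_n=e_n$ and $N$ follows the model.

Now let the parameter $X$ be random and put $U=u^\G(X)$. The conditional law of $N_i$ given $N_{\pa(i)}$ is a function of $U_i$. It also determines $U_i$, as one sees by taking $k=0$ and $N_{\pa(i)}=0$ in \eqref{cond}. The set $\nde(i)$ contains the parents of its elements, so the law of $N_{\nde(i)}$ is the product of the factors \eqref{cond} over this set. It is therefore a function of $U_{\nde(i)}$ and determines $U_{\nde(i)}$.

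Thus the prior is strong directed hyper Markov over $\G$ exactly when $U_i$ is independent of $U_{\nde(i)}$ for each $i$. Since the predecessors of $i$ in a topological order lie in $\nde(i)$, this is equivalent to mutual independence of the $U_i$. Theorem \ref{main} completes the proof.
\end{proof}

\end{document}
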